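\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\cusps}{\mathrm{cusps}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
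\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\val}{val}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{A short proof of Yoo's theorem on the rational torsion of $J_0(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoo proved that the rational torsion subgroup of $J_0(N)$ and the rational
cuspidal divisor class group of $X_0(N)$ have the same $p$-primary part for every
odd prime $p$ with $p^2\nmid N$, subject to a condition on $N$ when $p=3$.
We give a short proof of the whole of this theorem. The main step is an elementary
bound for the dimension of a space of Eisenstein differentials in characteristic
$p$, which forces all of them to be logarithmic derivatives of modular units.
We compute neither the order of a cuspidal class nor the index of an Eisenstein
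ideal, and we do not use the unbounded denominators theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
For an integer $N\ge1$, let $J_0(N)$ be the Jacobian of the modular curve $X_0(N)$
over $\Q$. A divisor on $X_0(N)$ is \emph{rational cuspidal} if it is a
Galois-stable combination of cusps. The classes of such divisors of degree $0$ form
the \emph{rational cuspidal divisor class group} $\scC(N)$. Manin \cite{Ma72} and
Drinfeld \cite{Dr73} showed that this group is finite, so it lies in
$J_0(N)(\Q)_\tors$. The strong form of the generalized Ogg conjecture is the equality
\begin{equation}\label{eq:ogg}
\scC(N)=J_0(N)(\Q)_\tors .
\end{equation}
The results on \eqref{eq:ogg} closest to this paper are the following.
\begin{enumerate}
\item For prime $N$, it was conjectured by Ogg and proved by Mazur (1977)
\cite[Th.~1]{M77}.
\item For squarefree $N$, Ohta (2014) \cite{Oh14} proved its $p$-primary part for
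$p\ge5$, and for $p=3$ if $3\nmid N$. Ribet and Wake (2022) \cite{RW22} gave another
proof for squarefree $N$ and $p\nmid 6N$, in which the orders of the two groups are
not computed.
\item For arbitrary $N$, Yoo (2021) \cite[Th.~1.4]{Yoo} proved
Theorem~\ref{thm:main} below.
\item A recent preprint of Najman, Nie, Wei, Zhu and Zou (2026)
\cite[Th.~1.1]{NNWZZ} proves \eqref{eq:ogg} for all $N$. Their argument passes
through $X_1(N)$ and uses the unbounded denominators theorem of Calegari, Dimitrov
and Tang \cite{CDT}. They report that Laurent has announced a proof of
\eqref{eq:ogg} which also uses that theorem.
\end{enumerate}

Our purpose is to give a short proof of Yoo's theorem from classical facts about
modular curves.

\begin{theorem}[Yoo]\label{thm:main}
Let $p$ be an odd prime and $N$ a positive integer with $p^2\nmid N$. If $p=3$ and
$3\mid N$, assume that some prime factor of $N$ is congruent to $-1$ modulo $3$. Then
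\[
\scC(N)[p^\infty]=J_0(N)(\Q)_\tors[p^\infty].
\]
\end{theorem}

Some comments on the proof and its sources are in order.
\begin{enumerate}[(a)]
\item The proof is a dimension count. Suppose that $p\nmid N$, and let $s$ be the
number of proper divisors of $N$. A rational torsion point $x$ with $px\in\scC(N)$
gives a logarithmic differential on $X_0(N)_{/\F_p}$ with Hecke eigenvalues $\ell+1$.
Modular units account for an $s$-dimensional space of such differentials, and we show
with $q$-expansions that the dimension cannot exceed $s$. So the differential of $x$
comes from a unit, and $x$ is cuspidal. When $p$ divides $N$, we apply the same
characteristic $p$ result to the two components of the special fiber.

\item The proof in \cite{Yoo} starts from Ohta's work at squarefree level. It
computes the orders of certain cuspidal classes and the indices of Eisenstein ideals,
uses the Hecke action on component groups, and ends with an induction on the level.
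We need none of these steps, and no earlier case of \eqref{eq:ogg}. The theorem of
\cite{NNWZZ} is stronger than Theorem~\ref{thm:main}, but we need neither its deep
input nor its descent through auxiliary levels. In characteristic $p$, a function with
zero derivative is a $p$th power, and this takes the place of the unbounded
denominators theorem.

\item Studying $p$-torsion through the $q$-expansions of logarithmic differentials
is an idea of Mazur \cite[II.14]{M77}, based on work of Cartier and Serre.
Lemmas~\ref{lem:constant} and~\ref{lem:levelone} are variants of known results
\cite{AL70}, \cite[II.5.6 and II.5.9]{M77}, \cite[Lem.~2.1.1]{Oh14}. We prove them
directly, the second by Sturm's norm argument \cite{St87}. The deletion of
coefficients in Section~\ref{sec:proofdim} is in the manner of Atkin and Lehner
\cite{AL70}. Restriction to the two components is also used in \cite{Oh14,Yoo}.

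\item For squarefree level and $p\ge5$, our dimension bound follows by duality from a
rank computation that Ribet and Wake make with Galois representations
\cite[Sec.~3]{RW22}. The factorization \eqref{eq:factor} is a characteristic $p$
counterpart of \cite[Th.~1.5]{NNWZZ}, whose proof also applies the Hecke relations to
the $q$-expansion of a function attached to a torsion point.
\end{enumerate}

Section~\ref{sec:cusps} records the action of the Hecke operators on cuspidal
divisors and on rational torsion. Section~\ref{sec:dim} proves the dimension bound.
Section~\ref{sec:charp} deduces that Eisenstein $p$-power torsion over $\F_p$ is
cuspidal, and Section~\ref{sec:main} returns to characteristic $0$.

\subsection{Notation}\label{sec:notation}
We fix an odd prime $p$ and a positive integer $M$ prime to $p$. The level $N$ will
be $M$ or $pM$. Let $s$ be the number of proper divisors of $M$, that is, of positive
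divisors $d<M$. For $n\ge1$, put
\[
\cA(n):=\scC(n)[p^\infty]\ \subseteq\ \cB(n):=J_0(n)(\Q)_\tors[p^\infty].
\]

The curve $X_0(n)$ has a smooth proper model over $\Z[1/n]$ with geometrically
connected fibers, which is finite flat over the $j$-line. Its cusps form a finite
\'etale subscheme, and $q=e^{2\pi i\tau}$ is a formal parameter along the section
$\infty$ \cite[VI.6 and VII.2]{DR73}. We write
\[
X:=X_0(M)_{/\F_p},\qquad \Omega:=H^0(X,\Omega^1(\cusps)).
\]
Divisors and functions on $X$ are taken over $\F_p$, so that
$\Pic^0(X)=J_0(M)(\F_p)$ is finite. We identify a differential
$(\sum a_nq^n)\,dq/q$ with the series $\sum a_nq^n$. Then \emph{$\Omega$ is the set of
reductions of the forms in $M_2(\Gamma_0(M))$ with coefficients in $\Z_{(p)}$}.
Indeed, the expansion of such a form shows that its differential has no pole along the
irreducible fiber $X$. Conversely, every element of $\Omega$ lifts because
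$H^1(X,\Omega^1(\cusps))=0$.

For a prime $\ell\nmid n$, let $\alpha_\ell,\beta_\ell\colon X_0(n\ell)\to X_0(n)$ be
induced by $\tau\mapsto\tau$ and $\tau\mapsto\ell\tau$. These maps are finite flat
over $\Z[1/n\ell]$. The operator $T_\ell=\beta_{\ell*}\alpha_\ell^*$ acts on divisors,
on nonzero functions (through the norm) and on differentials (through the trace). It
commutes with $\dv$, with $\dlog\colon\phi\mapsto d\phi/\phi$, and with reduction at
primes not dividing $n\ell$. On expansions of differentials it is given by
$a_k\mapsto a_{\ell k}+\ell a_{k/\ell}$, where $a_{k/\ell}=0$ if $\ell\nmid k$.
A divisor, divisor class or differential of level $M$ or $pM$ is called
\emph{Eisenstein} if it is killed by
\[
\eta_\ell:=T_\ell-\ell-1\qquad\text{for every prime }\ell\nmid pM.
\]

\section{Cuspidal divisors and rational torsion}\label{sec:cusps}
Let $\cD$ be the group of rational cuspidal divisors of degree $0$ on $X_0(M)$. The
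two lemmas of this section are well known.

\begin{lemma}\label{lem:cusps}
The group $\cD$ is free of rank $s$, and its elements are Eisenstein as divisors.
Reduction modulo $p$ embeds $\cD$ in $\Div(X)$, and $\Div(X)/\cD$ is torsion-free.
\end{lemma}
\begin{proof}
For each $d\mid M$, the cusps $a/c$ (in lowest terms) with $\gcd(c,M)=d$ form a single
Galois orbit; see \cite[Th.~1.3.1]{Ste82} for the Galois action. Let $P_d$ be their
sum. These $s+1$ divisors are a basis of the rational cuspidal divisors, so $\cD$ has
rank $s$. For $\ell\nmid M$, the correspondence $T_\ell$ changes denominators only by
powers of $\ell$. Hence the rational divisor $T_\ell P_d$ is a multiple of $P_d$, and
comparing degrees gives $T_\ell P_d=(\ell+1)P_d$. Finally, the cusps are \'etale over
$\Z_{(p)}$, so the reductions of the $P_d$ are reduced and pairwise disjoint. This
gives the last assertion.
\end{proof}

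\begin{lemma}\label{lem:ES}
For $N\in\{M,pM\}$, every element of $\cB(N)$ is Eisenstein.
\end{lemma}
\begin{proof}
Let $\ell\nmid pM$. Since $J_0(N)$ has good reduction at $\ell\ne p$, the group
$\cB(N)$ injects into $J_0(N)(\F_\ell)$. Modulo $\ell$, the operator $T_\ell$ is
Frobenius plus Verschiebung, by the Eichler--Shimura relation \cite[Sec.~8.7]{DS05}.
These act on $J_0(N)(\F_\ell)$ as $1$ and $\ell$.
\end{proof}

\section{The space of Eisenstein differentials}\label{sec:dim}
Let $W\subseteq\Omega$ be the space of Eisenstein differentials $\sum a_nq^n$ such
that $a_{pn}=a_n$ for all $n$. This section is devoted to the following bound.

\begin{theorem}\label{thm:dim}
We have $\dim_{\F_p}W\le s$.
\end{theorem}

\subsection{Two lemmas on congruences}
Let $\cO\subset\C$ be the localization of $\Z[e^{2\pi i/n}:p\nmid n]$ at a maximal
ideal above $p$. It is a discrete valuation ring with uniformizer $p$. Let $\cM$ be the
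union, over all $n$ prime to $p$, of the modules of forms in $M_2(\Gamma(n))$ whose
expansion at $\infty$ lies in $\cO[[q^{1/n}]]$. We use the $q$-expansion principle in
the following form \cite[VII, Cor.~3.12]{DR73}: \emph{$\cM$ is stable under
$\SL_2(\Z)$}. Here a matrix $\gamma=\mat abcd$ of positive determinant acts by
$(F|\gamma)(\tau)=\det(\gamma)(c\tau+d)^{-2}F(\gamma\tau)$.

The upper triangular matrices in $\GL_2^+(\Z_{(p)})$ also preserve $\cM$, as one sees
on expansions. Together with $\SL_2(\Z)$, which is transitive on $\mathbf P^1(\Q)$,
they generate $\GL_2^+(\Z_{(p)})$. This group therefore acts on $\cM$ and on
\[
\Mbar:=\cM/24p\cM .
\]
An element of $\Mbar$ is determined by its expansion, a series with coefficients in
$\cO/24p\cO$, and we identify the two. The factor $24$ matters only for $p=3$.

\begin{lemma}\label{lem:constant}
Let $L$ be a positive integer, and let $m$ be a power of a prime $\ell\neq p$ with
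$m\nmid L$. If $h\in\Mbar$ is fixed by $\Gamma_0(L)$ and is a power series in $q^m$,
then $h$ is constant.
\end{lemma}
\begin{proof}
Write $L/m=b/u$ in lowest terms. Then $u>1$ is a power of $\ell$, and $b$ is the
prime-to-$\ell$ part of $L$. The matrix $\delta=\mat1{1/m}01\mat10L1$ fixes $h$, and its
first column is $u^{-1}(u+b,\,uL)$. Every prime factor of $uL$ divides exactly one of
$u$ and $b$, so $\gcd(u+b,uL)=1$. Thus some $\gamma\in\Gamma_0(L)$ has first column
$(u+b,\,uL)$. Then $\delta^{-1}\gamma=\mat ux0{1/u}$ for some $x\in\Z_{(p)}$, and this
matrix fixes $h$:
\[
h(\tau)=u^2h(u^2\tau+ux).
\]
If the first nonconstant term on the left had exponent $n$, the first one on the right
would have exponent $u^2n>n$. So there is no nonconstant term.
\end{proof}

Let $\sigma(n)$ be the sum of the divisors of $n$, and let
$E_2=1-24\sum_{n\ge1}\sigma(n)q^n$. Recall that $dE_2(d\tau)-E_2(\tau)$ lies in
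$M_2(\Gamma_0(d))$ for every $d\ge1$ \cite[Sec.~1.2]{DS05}.

\begin{lemma}\label{lem:levelone}
If $g\in\Mbar$ is fixed by $\SL_2(\Z)$, then $g$ is a constant $c\in\cO/24p\cO$ with
$24c=0$.
\end{lemma}
\begin{proof}
We claim that an element of $\Mbar$ which is fixed by $\Gamma_0(2)$ and has constant
term $0$ is zero. If not, represent it by $p^iF$ with $F\in\cM\setminus p\cM$ and
$p^{i+1}\mid 24p$. Modulo $p$, the form $F$ is fixed by $\Gamma_0(2)$ and has constant
term $0$. In particular it is a power series in $q$ divisible by $q$. Choose an even
$n$ such that $F$ has level $\Gamma(n)$, put $k=[\SL_2(\Z):\Gamma(n)]$, and consider
\[
\prod_{\gamma\in\Gamma(n)\backslash\SL_2(\Z)}F|\gamma .
\]
This is a form of level one and weight $2k$ with coefficients in $\cO$. Modulo $p$, all
its factors are nonzero, and the $k/3$ factors with $\gamma\in\Gamma_0(2)$ are divisible
by $q$. So its reduction is nonzero, of order at least $k/3$ in $q$. However,
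$M_{2k}(\SL_2(\Z))$ has a basis of forms $\Delta^tE_4^aE_6^b\in q^t+q^{t+1}\Z[[q]]$ with
distinct exponents $t\le k/6$, so a nonzero reduction has order at most $k/6$. This
contradiction proves the claim.

The claim applied to $g(\tau)-g(2\tau)$ shows that $g$ is a constant $c$. Applied to
$c\,(2E_2(2\tau)-E_2(\tau))-g=24cq+\cdots$, it shows that $24c=0$.
\end{proof}

\subsection{Eisenstein series}
For each proper divisor $d$ of $M$, put
\[
G_d:=\frac{ME_2(M\tau)-dE_2(d\tau)}{24d}
=\frac{M-d}{24d}+\sum_{n\ge1}\sigma(n)\Bigl(q^{dn}-\frac Md\,q^{Mn}\Bigr)
\in M_2(\Gamma_0(M)).
\]
The nonconstant terms of $G_d$ have integer coefficients, and the first of them is
$q^d$. So the matrix $(a_e(G_d))$, indexed by the proper divisors $d,e$ of $M$, is
triangular with diagonal entries $1$. Let $\cE$ be the module of $\Q$-linear
combinations of the $G_d$ whose expansions lie in $\Z_{(p)}[[q]]$. By triangularity
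$\cE\subseteq\bigoplus_d\Z_{(p)}G_d$, so $\cE$ is free of rank at most $s$.

\subsection{Proof of Theorem~\ref{thm:dim}}\label{sec:proofdim}
Let $f\in M_2(\Gamma_0(M))$ have coefficients in $\Z_{(p)}$ and reduction in $W$. It is
enough to show that $f$ is congruent modulo $p$ to an element of $\cE$. By
triangularity, there is $G\in\bigoplus_d\Z_{(p)}G_d$ with
\begin{equation}\label{eq:match}
a_d(G)=a_d(f)\qquad\text{for every proper divisor $d$ of $M$.}
\end{equation}
Let $h\in\Mbar$ be the class of $24(f-G)$.

For $n\ge1$, let $n_M$ be the largest divisor of $n$ composed of primes dividing $M$.
The coefficients of $f$ satisfy $a_{\ell n}+\ell a_{n/\ell}\equiv(\ell+1)a_n\pmod p$ for
every prime $\ell\nmid M$; for $\ell=p$ this is the condition $a_{pn}\equiv a_n$. Hence
$a_n(f)\equiv\sigma(n/n_M)\,a_{n_M}(f)\pmod p$. Each $G_d$ satisfies the same relation,
since $\sigma$ is multiplicative. Therefore
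\begin{equation}\label{eq:mult}
a_n(h)=\sigma(n/n_M)\,a_{n_M}(h)\qquad\text{for all }n\ge1 .
\end{equation}

\smallskip\noindent
\emph{Step 1: $h$ is a power series in $q^M$.}
Suppose not, and let $d\ge1$ be minimal with $M\nmid d$ and $a_d(h)\ne0$. Then
$a_e(h)=0$ for every proper divisor $e$ of $d$. We have $d=d_M$ by \eqref{eq:mult}, and
$d\nmid M$ by \eqref{eq:match}. So there is a prime $\ell\mid M$ such that
$m:=\ell^{\val_\ell(d)}$ does not divide $M$.

For each prime $r\mid M$ other than $\ell$ in turn, delete from $24(f-G)$ all terms whose
exponent is divisible by $k=r^{\val_r(d)+1}$. This operation is
$F\mapsto F(\tau)-(U_kF)(k\tau)$, where $U_k\sum a_nq^n=\sum a_{kn}q^n$. As $r$ divides
the level, $U_k$ preserves it, and the operation multiplies the level by $k$. We obtain
an element $h'\in\Mbar$ fixed by a group $\Gamma_0(L)$ with $\val_\ell(L)=\val_\ell(M)$,
and $a_d(h')=a_d(h)\neq0$. If an exponent $n\ge1$ has not been deleted and $m\nmid n$,
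then $n_M$ is a proper divisor of $d$, so $a_n(h)=0$ by \eqref{eq:mult}. Thus $h'$ is a
nonconstant power series in $q^m$, contrary to Lemma~\ref{lem:constant}.

\smallskip\noindent
\emph{Step 2: descent to level one.}
The element $h(\tau/M)$ of $\Mbar$ is fixed by $\mat1101$ by Step~1. It is fixed by
$\mat1011$ because $h$ is fixed by $\mat10M1$. These two matrices generate $\SL_2(\Z)$,
so by Lemma~\ref{lem:levelone} the series $h$ is a constant killed by $24$. In other
words, the nonconstant coefficients of $f-G$ are divisible by $p$, and its constant
term $c$ lies in $\frac p{24}\Z_{(p)}\subseteq\Z_{(p)}$. Hence
\[
G\in\cE\qquad\text{and}\qquad f\equiv G+c\pmod p .
\]
If $p\mid c$, which is always so for $p\ge5$, we are done.

\smallskip\noindent
\emph{Step 3: the case $p=3$ and $3\nmid c$.}
The reduction of $(f-G)/c$ is the differential $dq/q$, which therefore lies in $\Omega$.
It equals $-dj/j$, because $q\,dj/dq=-jE_6/E_4$ and $E_4\equiv E_6\equiv1\pmod 3$. The
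sum of its residues at the cusps is thus the degree of $j$ on $X$, namely
$M\prod_{\ell\mid M}(1+1/\ell)$. It has no other poles, so this number is divisible by
$3$ by the residue theorem. Hence some prime $\ell\mid M$ is congruent to $-1$ modulo
$3$. The form $E=\ell E_2(\ell\tau)-E_2(\tau)$ then lies in $\cE$ and is congruent to $1$
modulo $3$. So $f$ is congruent to $G+cE\in\cE$. \qed

\section{Eisenstein torsion in characteristic \texorpdfstring{$p$}{p}}\label{sec:charp}
Let $H$ be the group of Eisenstein classes of $p$-power order in $\Pic^0(X)$. We now
show that all of them come from the cusps.

\begin{theorem}\label{thm:charp}
Reduction modulo $p$ maps $\cA(M)$ onto $H$.
\end{theorem}
\begin{proof}
Let $K=\F_p(X)$, and regard $\cD$ as a subgroup of $\Div(X)$. Recall that the kernel of
$\dlog$ on $K^\times$ is $(K^\times)^p$. We first check that
\begin{equation}\label{eq:dlog}
\dlog\phi\in W\quad\text{whenever}\quad \dv\phi=pD-C
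\ \text{ with $C\in\cD$ and $[D]$ Eisenstein.}
\end{equation}
The poles of $\dlog\phi$ are simple, and they occur only where the order of $\phi$ is
prime to $p$. So $\dlog\phi\in\Omega$. For $\ell\nmid pM$, we have $\eta_\ell D=\dv\psi$
for some $\psi\in K^\times$, and $\eta_\ell C=0$ by Lemma~\ref{lem:cusps}. Hence
$(T_\ell\phi)/\phi^{\ell+1}$ is a constant times $\psi^p$, and $\eta_\ell\dlog\phi=0$.
Finally, write $\phi=cq^k\prod_{i\ge1}(1-q^i)^{e_i}$ with $c\in\F_p^\times$ and
$e_i\in\Z$. For $n\ge1$, the $n$th coefficient of $\dlog\phi$ is
$a_n=-\sum_{i\mid n}ie_i$. The terms with $p\mid i$ vanish, so $a_{pn}=a_n$. This proves
\eqref{eq:dlog}.

Let $U=\{u\in K^\times:\dv u\in\cD\}$. Since $\Pic^0(X)$ is finite, $\dv U$ has finite
index in $\cD$, and so $U\simeq\F_p^\times\times\Z^s$. Since $\Div(X)/\cD$ is
torsion-free, $U\cap(K^\times)^p=U^p$. Thus $\dlog U\simeq U/U^p$ has dimension $s$. It
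lies in $W$ by \eqref{eq:dlog} with $D=0$, so Theorem~\ref{thm:dim} gives
\[
W=\dlog U .
\]

We show by induction on the order of $[D]\in H$ that $D$ is linearly equivalent to an
element of $\cD$. This is clear if $[D]=0$. Otherwise it holds for $pD$, so
$\dv\phi=pD-C$ for some $\phi\in K^\times$ and $C\in\cD$. By \eqref{eq:dlog} we have
$\dlog\phi\in\dlog U$, that is,
\begin{equation}\label{eq:factor}
\phi=u\psi^p\qquad\text{with }u\in U\text{ and }\psi\in K^\times .
\end{equation}
Then $p(D-\dv\psi)=C+\dv u$ lies in $\cD$, and hence so does $D-\dv\psi$.

Thus the image of the finite group $\scC(M)$ in $\Pic^0(X)$ contains $H$. This image
consists of Eisenstein classes, so its $p$-primary part, which is the image of $\cA(M)$,
equals $H$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
Let $N$ and $p$ be as in Theorem~\ref{thm:main}, so that $N=M$ or $N=pM$ with
$p\nmid M$. We must show that $\cB(N)\subseteq\cA(N)$. Since $p$ is odd, the torsion
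subgroup of $J_0(N)(\Q_p)$ injects into the special fiber of the N\'eron model: the
kernel of reduction is the group of $p\Z_p$-points of a formal group over $\Z_p$, which
is torsion-free \cite[App.]{Ka81}.

\subsection{The case \texorpdfstring{$N=M$}{N=M}}
By Lemma~\ref{lem:ES}, reduction embeds $\cB(M)$ in $H$. By Theorem~\ref{thm:charp}, the
subgroup $\cA(M)$ already maps onto $H$. So $\cA(M)=\cB(M)$.

\subsection{The case \texorpdfstring{$N=pM$}{N=pM}}
Let $\cX$ be the Deligne--Rapoport model of $X_0(N)$ over $\Z_p$. We use the following
standard facts.
\begin{enumerate}[(i)]
\item\label{it:fiber}
The special fiber of $\cX$ is the union of two copies $Z_\infty$ and $Z_0$ of $X$,
crossing at the supersingular points, and $\cX$ is smooth elsewhere. The cusps $\infty$
and $0$ reduce to smooth points on $Z_\infty$ and $Z_0$, respectively. The maps
$\alpha_p,\beta_p$ extend to $\cX\to X_0(M)_{/\Z_p}$. They restrict to the identity and
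the Frobenius on $Z_\infty$, and to the Frobenius and the identity on $Z_0$
\cite[V.1 and VI.6.9]{DR73}.

\item\label{it:nodes}
Consider the node given by a supersingular curve $E$ with a cyclic subgroup $C$ of order
$M$. The completed strict local ring of $\cX$ there has equation $xy=p^e$, where
$e=\frac12\#\Aut(E,C)$ is a divisor of $12$ \cite[VI.6.9]{DR73}. The class group of this
ring is $\Z/e\Z$, so $e$ times any Weil divisor is Cartier at the node.

\item\label{it:pic}
The identity component of the N\'eron model of $J_0(N)$ over $\Z_p$ is
$\Pic^0_{\cX/\Z_p}$ \cite[9.7, Cor.~2]{BLR90}. So the group $P$ of classes of line
bundles on $\cX$ of degree $0$ on both components is a subgroup of $J_0(N)(\Q_p)$. On the
special fiber of $\Pic^0_{\cX/\Z_p}$, the kernel of restriction to $Z_\infty$ and $Z_0$ is
a torus \cite[9.2, Ex.~8]{BLR90}.
\end{enumerate}

First, all the integers $e$ in \ref{it:nodes} are prime to $p$. This is clear for
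$p\ge5$. For $p=3$, let $\ell\equiv-1\pmod 3$ be a prime factor of $M$. An automorphism of
$(E,C)$ of order $3$ would act on $C[\ell]$ by a root of $t^2+t+1$ in $\F_\ell$, and there
is no such root.

Next, let $x\in\cB(N)$. As $\cB(N)$ is a $p$-group, $x$ is divisible in it by the product
of all the $e$. So $x$ extends to a line bundle on $\cX$ by \ref{it:nodes}. Let $k$ and
$-k$ be its degrees on $Z_\infty$ and $Z_0$. The torsion point $x-k[(\infty)-(0)]$ lies in
$P$, and so does its $p$-primary component, which differs from $x$ by an element of
$\cA(N)$. Hence
\begin{equation}\label{eq:identity}
\cB(N)=\cA(N)+(\cB(N)\cap P).
\end{equation}

Finally, let $\rho\colon P\to\Pic^0(X)\times\Pic^0(X)$ be restriction to $Z_\infty$ and
$Z_0$. It commutes with $T_\ell$ for $\ell\nmid N$. Indeed, every element of $P$ is
represented by a horizontal divisor avoiding the nodes, and away from the nodes $T_\ell$
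is a finite flat correspondence which reduces to $T_\ell$ on each copy of $X$. Moreover,
$\rho$ is injective on $p$-power torsion, by \ref{it:pic} and the injectivity of
reduction, since a torus over $\F_p$ has no point of order $p$. With
Lemma~\ref{lem:ES}, we get an injection
\[
\rho\colon\cB(N)\cap P\hookrightarrow H\times H .
\]
Let $a,b\in\cA(M)$ have reductions $\bar a,\bar b\in H$. Pullback by Frobenius is
multiplication by $p$ on $\Pic(X)$. So by \ref{it:fiber}, the point
$\alpha_p^*a+\beta_p^*b$ lies in $\cA(N)\cap P$, and
\[
\rho(\alpha_p^*a+\beta_p^*b)=(\bar a+p\bar b,\ p\bar a+\bar b).
\]
The matrix $\mat1pp1$ is invertible on the $p$-group $H\times H$. By
Theorem~\ref{thm:charp}, the subgroup $\cA(N)\cap P$ therefore maps onto $H\times H$, and
so it equals $\cB(N)\cap P$. Now \eqref{eq:identity} gives $\cB(N)=\cA(N)$, and
Theorem~\ref{thm:main} is proved. \qed

\begin{remark}
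Theorems~\ref{thm:dim} and~\ref{thm:charp} hold for every odd $p$ and every $M$ prime to
$p$. The extra hypothesis at $p=3$ serves only to make the integers $e$ prime to $3$. The
argument does not treat $p^2\mid N$, where the description
\ref{it:fiber}--\ref{it:pic} is not available, or $p=2$, where reduction need not be
injective on torsion. For the cases outside Theorem~\ref{thm:main}, see \cite{NNWZZ}.
\end{remark}

\end{document}
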